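\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\sA}{\mathscr A}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

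\title{A sharp Bogomolov--Sommese inequality on normal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal projective variety with a boundary divisor $D$. With no assumption on the singularities, we bound the positivity of rank one sheaves of $p$-forms on $(X,D)$ by the volume that the log canonical divisor loses on a resolution. For log canonical pairs no volume is lost, and we recover Graf's Bogomolov--Sommese vanishing theorem, now with real coefficients and for the numerical dimension.

Equality holds on suitable cones, in every dimension and every degree. The proof uses conic Monge--Amp\`ere equations to compare asymptotic vanishing orders. As an application, we bound the failure of Bogomolov--Sommese vanishing by the local volumes of Wahl and Fulger.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main result}

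\subsection{Motivation}
A line bundle consisting of differential forms cannot have too many sections. The classical form of this principle is the following.

\begin{thm}[{Bogomolov--Sommese vanishing, \cite{Bog79}, \cite[Cor.~6.9]{EV92}}]\label{thm:BS}
If $D$ is a reduced snc divisor on a complex projective manifold $X$, then every line bundle that injects into $\Omega^p_X(\log D)$ has Kodaira--Iitaka dimension at most $p$. \qed
\end{thm}

On singular varieties this can fail. The purpose of this paper is to determine by how much.

\subsection*{Generalizations}
Greb, Kebekus, Kov\'acs and Peternell \cite{GKKP11} extended Theorem~\ref{thm:BS} to $\Q$-Cartier sheaves on log canonical pairs. For Campana's $\CC$-pairs, see also Jabbusch and Kebekus \cite{JK11}. Graf removed the $\Q$-Cartier hypothesis \cite[Thm.~1.2]{Gra15}: if $(X,D')$ is projective and log canonical and $D\le D'$ defines a $\CC$-pair, then $\kappa_\CC(\sA)\le p$ for every Weil divisorial sheaf $\sA\subset\mathrm{Sym}^{[1]}_\CC\Omega^p_X(\log D)$. He also showed that this is false for certain cones with rational singularities. Later extension theorems, such as that of Kebekus and Schnell \cite{KS21}, give the vanishing for invertible sheaves on further classes of singular spaces.

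In another direction, the Kodaira--Iitaka dimension has been replaced by the numerical dimension on compact K\"ahler manifolds. This is due to Boucksom \cite{Bou02} for $D=0$, and to Li, Meng, Pang, Qing and Zhou \cite{LMPQZ26} for reduced snc divisors. All these results restrict the singularities.

\subsection{Main result}
We drop the hypothesis on the singularities, and replace the vanishing by an inequality. A \emph{pair} $(X,D)$ is a normal variety together with a divisor whose coefficients are real numbers in $[0,1]$. We do not require $K_X+D$ to be $\R$-Cartier. If $\pi\colon\wt X\to X$ is a log resolution, then $\wt D$ is the strict transform of $D$ plus the reduced exceptional divisor. The remaining notation is explained in Definitions~\ref{dfn:div} and~\ref{dfn:prod} below.

\begin{thm}[Bogomolov--Sommese inequality on normal pairs]\label{thm:main}
Let $(X,D)$ be a complex projective pair of dimension $n$, with a log resolution $\pi\colon\wt X\to X$. Choose a nef divisor $M$ on $X$ such that $K_{\wt X}+\wt D+\pi^*M$ is pseudoeffective. Let $\theta\neq0$ be a rational $p$-form, where $0<p<n$, and set $B=\dv_D\theta$. Then for every nef divisor $H$ on $X$,
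\begin{multline}\label{eq:main}
\sum_{j=p+1}^n\binom nj\langle B^j\rangle\cdot H^{n-j}\\
\le\vol(K_X+D+M+H)-\vol\bigl(K_{\wt X}+\wt D+\pi^*(M+H)\bigr).
\end{multline}
\end{thm}

Every sufficiently ample $M$ is allowed, so the theorem applies to all pairs. If $K_{\wt X}+\wt D$ is pseudoeffective, the choice $M=H=0$ gives
\[ \vol(B)\le\vol(K_X+D)-\vol(K_{\wt X}+\wt D). \]
For all $0<p<n$ there are examples in which \eqref{eq:main} is an equality and every summand is positive. Graf's cones are among them. The condition on $M$ cannot be omitted. See Section~\ref{sec:sharp}.

If $(X,D)$ is log canonical, then $K_{\wt X}+\wt D-\pi^*(K_X+D)$ is effective and exceptional, so the right-hand side of \eqref{eq:main} is zero. Since $\dv_D\theta$ increases with $D$, we get the following statement. By Lemma~\ref{lem:kappaC}, it contains Graf's theorem.

\begin{cor}[The log canonical case]\label{cor:lc}
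Let $(X,D')$ be a projective log canonical pair and $0\le D\le D'$. Then $\kappa(\dv_D\theta)\le\nd(\dv_D\theta)\le p$ for every rational $p$-form $\theta\ne0$. \qed
\end{cor}

\begin{dfn}[Divisor of a form]\label{dfn:div}
For a prime divisor $E$ over $X$, let $\ord_E\theta$ and $\ord^{\log}_E\theta$ be the orders of $\theta$ at the generic point of $E$, as a section of $\Omega^p$ and of $\Omega^p(\log E)$, respectively. If $D=\sum d_EE$, we set
\[ \dv_D\theta=\sum_{E\subset X}\bigl((1-d_E)\ord_E\theta+d_E\ord_E^{\log}\theta\bigr)E. \]
For reduced $D$, the sheaves $\cO_X(\dv_D\theta)\cdot\theta$ are the saturated rank one subsheaves of $\Omega_X^{[p]}(\log D)$.
\end{dfn}

\begin{dfn}[{Positive products, cf.~\cite{BDPP13,BFJ09}}]\label{dfn:prod}
For a divisor $W$ on $X$, let $P_m(W)$ be $1/m$ times the free part of the linear system of $\lfloor mW\rfloor$, taken on a resolution of its indeterminacies. Fix an effective ample divisor $A$ and set
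\[ \langle B^j\rangle\cdot H^{n-j}=\lim_{\eps\searrow0}\ \sup_m\ P_m(B+\eps A)^j\cdot H^{n-j}, \]
where empty linear systems contribute $0$. The \emph{numerical dimension} $\nd(B)$ is the supremum of those $j$ for which this number is positive when $H$ is ample.
\end{dfn}

For nef $B$, this is the usual intersection number. In general, $\kappa(B)\le\nd(B)$ and $\langle B^n\rangle=\vol(B)$.

\subsection{Outline of the proof}
Consider first the case $M=H=0$. Put $K=K_{\wt X}+\wt D$, $\wt B=\dv_{\wt D}\theta$ and $Q=K-\wt B$. Suppose that these divisors are integral, and that $Q$ has a section which does not vanish along any exceptional divisor. Multiplication by its $m$-th power gives an injection
\[ H^0(X,mB)/H^0(\wt X,m\wt B)\hookrightarrow H^0\bigl(X,m(K_X+D)\bigr)/H^0(\wt X,mK). \]
By Theorem~\ref{thm:BS}, $\wt B$ is not big, and the inequality follows.

In general, $Q$ has exceptional fixed components. We show that $K$ then has the same fixed components, with at least the same asymptotic multiplicities. This is enough to carry out the dimension count. The terms with $j<n$ come from applying Theorem~\ref{thm:BS} to complete intersections of all dimensions greater than $p$. We use neither Graf's theorem nor the extension theorem of \cite{GKKP11}.

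\subsection{Further results}
The comparison of fixed components reads as follows. Here $\sigma_E$ is Nakayama's asymptotic vanishing order, recalled in Section~\ref{sec:notation}.

\begin{thm}[Comparison of vanishing orders]\label{thm:sigma}
Let $(X,D)$ be a projective snc pair of dimension $n$, and let $M$ be a nef divisor such that $K=K_X+D+M$ is pseudoeffective. Let $\theta\ne0$ be a rational $p$-form, $0<p<n$, and $B=\dv_D\theta$. Then $K-B$ is pseudoeffective, and every prime divisor $E$ over $X$ satisfies
\[ \sigma_E(K-B)\le\sigma_E(K)+\ord_E^{\log}\theta-\ord_EB. \]
In particular, $\sigma_E(K-B)\le\sigma_E(K)$ for all components $E$ of $\lfloor D\rfloor$.
\end{thm}

The pseudoeffectivity is essentially a theorem of Campana and P\u aun \cite{CP19}. Our argument reproves it along the way. Prescribing the Ricci curvature in order to apply the Bochner formula is a known technique, see for example Guenancia \cite{Gue16}. The idea of deriving a mean value inequality from an auxiliary Monge--Amp\`ere equation is taken from Guo, Phong and Sturm \cite{GPS22}; see also Guedj and T\^o \cite{GT24}.

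\subsection{Applications of Theorem \ref{thm:main}}
The right-hand side of \eqref{eq:main} is controlled by the local volumes $\vol(X,D;x)$ of Definition~\ref{dfn:locvol}.

\begin{cor}[see Corollary~\ref{cor:local}]
Let $(X,D)$ be a projective pair which is log canonical outside a finite set. Then for every rational $p$-form $\theta\neq0$ with $0<p<\dim X$,
\[ \vol(\dv_D\theta)\le\sum_{x\in X}\vol(X,D;x). \]
\end{cor}

This applies to every normal surface. We also show that Corollary~\ref{cor:lc} needs log canonicity only in codimension $p+1$, see Corollary~\ref{cor:codim}.

\subsection{Outline of the paper}
Part~\ref{part:I} contains notation and two approximation lemmas. Theorem~\ref{thm:sigma} is proved in Part~\ref{part:II}. In Part~\ref{part:III} we deduce Theorem~\ref{thm:main} and show that it is sharp. The applications are in Part~\ref{part:IV}.

\part{TECHNICAL PREPARATIONS}\label{part:I}

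\section{Setup of notation}\label{sec:notation}

\subsection{Divisors and volumes}
Varieties are irreducible and projective over $\C$. Divisors have real coefficients, and nef divisors are $\R$-Cartier. A \emph{model} of $X$ is a birational morphism $Y\to X$ with $Y$ smooth. We often omit pullbacks to models from the notation.

For a divisor $W$ on a normal variety $X$ of dimension $n$, we regard
\[ H^0(X,W)=\{f \mid \dv f+W\ge0\}\cup\{0\} \]
as a subspace of $\C(X)$, and we set $\vol(W)=\limsup_m n!\,m^{-n}h^0(X,mW)$. If $X$ is smooth, this is a limit and a continuous function of the numerical class. Fujita's approximation theorem says that $\vol(W)=\sup_mP_m(W)^n$; for Weil divisors see \cite{FKL16}. Together with the next lemma, it gives $\langle B^n\rangle=\vol(B)$.

\begin{lem}\label{lem:cont}
If $F$ is effective, then $\vol(W+\eps F)\le\vol(W)+O(\eps)$ as $\eps\searrow0$.
\end{lem}

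\begin{proof}
Choose a very ample divisor $A$ with $A\ge W$ and $A\ge F$, and let $S\in|A|$ be general. For $1\le i\le m$, the quotient $H^0(mW+iS)/H^0(mW+(i-1)S)$ embeds into $H^0(S,(m+i)A|_S)$, which has dimension $O(m^{n-1})$. Now sum over $i\le\lceil m\eps\rceil$.
\end{proof}

\subsection{Asymptotic vanishing orders}
Let $X$ be smooth and $E$ a prime divisor over $X$. For big $L$, set $\sigma_E(L)=\inf\{\ord_E\Gamma\mid 0\le\Gamma\equiv L\}$. For pseudoeffective $L$, set $\sigma_E(L)=\lim_{s\searrow0}\sigma_E(L+sA)$, where $A$ is any ample divisor.

We use the following facts from \cite[Ch.~III]{Nak04}. The function $\sigma_E$ is subadditive, vanishes on nef divisors, and is unchanged by pullback to models. If $0\le\Gamma\equiv L$, then $\sigma_E(L)\le\ord_E\Gamma$. Finally, $L-\sum_{E\subset X}\sigma_E(L)E$ is a pseudoeffective divisor.

\subsection{Divisors of forms}
Take local coordinates with $D=\sum d_i\{z_i=0\}$, and write $\theta=\sum\theta_I\,dz_I$. The orders of the $\theta_I$ are integers, so Definition~\ref{dfn:div} amounts to the coefficientwise formula
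\begin{equation}\label{eq:min}
\dv_D\theta=\min_I\Bigl(\dv\theta_I+\sum_{i\in I}d_i\{z_i=0\}\Bigr).
\end{equation}
In particular, $\dv_0\theta\le\dv_D\theta\le\dv_0\theta+D$.

\begin{lem}\label{lem:kappaC}
Let $(X,D)$ be a $\CC$-pair and $\sA\subset\mathrm{Sym}^{[1]}_\CC\Omega^p_X(\log D)$ a Weil divisorial subsheaf, generically spanned by $\theta$. Then $\kappa_\CC(\sA)=\kappa(\dv_D\theta)$.
\end{lem}

\begin{proof}
Work at a general point of a prime divisor $E=\{z_1=0\}$ with coefficient $d$ in $D$. There, $\mathrm{Sym}^{[m]}_\CC\Omega^p_X(\log D)$ is generated by the tensors $z_1^{-\lfloor ld\rfloor}dz_{I_1}\cdots dz_{I_m}$, where $l$ counts the multi-indices containing $1$ \cite[Sec.~3.C]{JK11}. Let $a$ and $b$ be the least orders of the $\theta_I$ with $1\in I$ and $1\notin I$, respectively. Then $f\theta^m$ is a section if and only if $\ord_Ef+l(a+d)+(m-l)b\ge0$ for all $0\le l\le m$. By \eqref{eq:min}, this means that $\mathrm{Sym}_\CC^{[m]}\sA\cong\cO_X(\lfloor m\dv_D\theta\rfloor)$.
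\end{proof}

\section{Two approximation lemmas}

In this section, $X$ is smooth of dimension $n$. The first lemma provides the \emph{special Fujita approximations} conjectured by Chi Li and constructed by Trusiani \cite{Tru26a,Tru26b}. We include a short proof of the version we need.

\begin{lem}[Approximation from below]\label{lem:fujita}
Let $L$ be big and $\eps>0$. There are a model $\mu\colon Y\to X$ and a decomposition $\mu^*L\equiv P+N$, with $P$ ample and $N\ge0$, such that
\[ P^n>\vol(L)-\eps\qquad\text{and}\qquad(N+K_{Y/X})\cdot P^{n-1}<\eps. \]
We may take $\mu$ to be a log resolution of any given divisor.
\end{lem}

\begin{proof}
It suffices to find such a decomposition with $P$ nef and big. Indeed, passing to a higher model does not change the two numbers, and Kodaira's lemma then allows us to perturb $P$ to an ample divisor. We will use the orthogonality estimate \cite[Thm.~4.1]{BDPP13}, \cite[Thm.~11.4.21]{Laz04}: any decomposition with $P$ nef and big and $N\ge0$ satisfies
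\begin{equation}\label{eq:orth}
(N\cdot P^{n-1})^2\le C(X,L)\,\bigl(\vol(L)-P^n\bigr).
\end{equation}

Fix an ample integral divisor $A$ such that $A-K_X$ is ample, and let $t>0$ be small and rational. By \cite[Thm.~A]{BFJ09}, the volume is continuously differentiable on the big cone, and
\[ \vol(L)=\vol(L-tA)+nt\,\langle(L-tA)^{n-1}\rangle\cdot A+o(t). \]
Choose $\mu^*(L-tA)\equiv P_1+N_1$, with $P_1$ a nef $\Q$-divisor and $N_1\ge0$, such that $P_1^n$ and $P_1^{n-1}\cdot A$ are within $t^2$ of the two positive products in this formula. Then $P_0=P_1+t\mu^*A$ satisfies $P_0^n\ge\vol(L)-o(t)$. Now
\[ P_0+tK_{Y/X}=t\bigl(K_Y+P_1/t+\mu^*(A-K_X)\bigr), \]
and $P_1/t+\mu^*(A-K_X)$ is nef and big, hence $\Q$-linearly equivalent to a klt boundary. So this divisor has a finitely generated section ring \cite[Cor.~1.1.2]{BCHM10}. After replacing $Y$ by a higher model, we can write $P_0+tK_{Y/X}=P+F$, where $P$ is semiample, $F\ge0$, and $P^n=\vol(P+F)\ge P_0^n$. Applying \eqref{eq:orth} to this decomposition gives $F\cdot P^{n-1}=0$.

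Set $N=F+N_1-tK_{Y/X}$. Then $\mu^*L\equiv P+N$, and $N\ge0$ by the Negativity lemma \cite[Lem.~3.39]{KM98}. Thus $P^n\le\vol(L)$. The Khovanskii--Teissier inequalities give $P_0\cdot P^{n-1}\ge P_0^n$, and therefore
\[ tK_{Y/X}\cdot P^{n-1}=P^n-P_0\cdot P^{n-1}\le\vol(L)-P_0^n=o(t). \]
As $t\to0$, we also have $P^n\to\vol(L)$, and so $N\cdot P^{n-1}\to0$ by \eqref{eq:orth}.
\end{proof}

\begin{lem}[Approximation from above]\label{lem:above}
Let $Q$ be pseudoeffective. There is an effective divisor $F$ with the following property. For every $\eps>0$, some model $\mu\colon Y\to X$ carries a nef $\Q$-divisor $R\le\mu^*(Q+\eps F)$ such that
\[ \ord_ER\ge\ord_EQ-\sigma_E(Q)\qquad\text{for all $E$ over $X$.} \]
\end{lem}

\begin{proof}
We use asymptotic multiplier ideals \cite[Sec.~11.1--11.2]{Laz04}. Choose an effective ample integral divisor $A$ whose support contains that of $Q$, and such that $\cO_X(G+A)\otimes\mathcal J(\|G\|)$ is globally generated for every big integral divisor $G$. Take a $\Q$-divisor $Q'$ with $Q+\eps A\le Q'\le Q+2\eps A$, and an integer $l\ge1/\eps$ such that $lQ'$ is integral.

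By subadditivity, the base ideal of $|klQ'|$ is contained in $\mathcal J(\|lQ'\|)^k$ for all $k$. Hence
\[ \tfrac1l\ord_E\mathcal J(\|lQ'\|)\le\sigma_E(Q')\le\sigma_E(Q)+\ord_E(Q'-Q). \]
Choose $\mu$ with $\mathcal J(\|lQ'\|)\cdot\cO_Y=\cO_Y(-Z)$. Then $R=\mu^*(Q'+A/l)-Z/l$ and $F=3A$ have the required properties.
\end{proof}

\part{VANISHING ORDERS ON SNC PAIRS}\label{part:II}

\section{Tools from K\"ahler geometry}

We write $dd^c=\frac i{2\pi}\partial\bar\partial$, and $\Ric\nu=-dd^c\log\nu$ for a volume form $\nu$. Our reference for pluripotential theory is \cite{GZ17}. Recall that for a fixed smooth closed form $\Theta$, the $\Theta$-psh functions with supremum in a bounded interval form a bounded set in every $L^r$, $r<\infty$. Recall also that products of closed positive currents with bounded potentials put no mass on divisors.

\subsection{Green functions}
A \emph{Green function} of a divisor $G=\sum a_iG_i$ is a function $g_G$ that locally differs from $\sum a_i\log|s_i|^2$ by a smooth function, where $s_i$ is an equation of $G_i$. We have $dd^cg_G=[G]-\Theta_G$ for a smooth form $\Theta_G$, and every smooth representative of $c_1(G)$ arises in this way.

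Fix a smooth convex function $\chi_0$ with $\chi_0(t)=0$ for $t\le-1$ and $\chi_0(t)=t$ for $t\ge1$. For $G\ge0$, the functions $g_G^{(k)}=\chi_0(g_G+k)-k$ are smooth and decrease to $g_G$. They agree with $g_G$ where $g_G\ge1-k$. Moreover,
\begin{equation}\label{eq:trunc}
\Theta_G^{(k)}:=\Theta_G+dd^cg_G^{(k)}\ge\bigl(1-\chi_0'(g_G+k)\bigr)\Theta_G.
\end{equation}

The next lemma will make our estimates independent of the model.

\begin{lem}[Normalization]\label{lem:normal}
Let $\mu\colon Y\to X$ be a model of a smooth variety, and let $\mu^*L\equiv P+N$ with $P$ ample and $N\ge0$. Let $\Theta\in c_1(L)$ be smooth. Then $N$ has a Green function $g_N\le0$ such that $\omega_P=\mu^*\Theta-\Theta_N$ is K\"ahler, and such that $\sup(\psi+g_N)\ge-1$ for every $\omega_P$-psh function $\psi$ with $\sup\psi=0$.
\end{lem}

\begin{proof}
Start with any Green function $g$ for which the corresponding form $\omega_0$ is K\"ahler. The $\omega_0$-psh functions $u\le-g$ have integrals bounded from above, so they admit a common upper bound $c$. Their regularized upper envelope $\Psi$ is $\omega_0$-psh and lies below the continuous function $\min(c,-g)$. By Demailly's regularization theorem and Dini's lemma, there is a smooth function $\Psi'$ with $\omega_0+dd^c\Psi'>0$ and $\Psi\le\Psi'\le\min(c,-g)+1$.

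Set $g_N=g+\Psi'-1$. Given $\psi$, put $s=\sup(\psi+g_N)$. The function $\psi+\Psi'-1-s$ is $\omega_0$-psh and at most $-g$. Hence it is at most $\Psi'$, which gives $s\ge-1$.
\end{proof}

\subsection{Conic metrics}
Let $D$ be an snc divisor with coefficients $d_i\in[0,1)$. A K\"ahler metric outside $\supp D$ is \emph{conic along $D$} if it is locally quasi-isometric to $\sum_i|z_i|^{-2d_i}\sqrt{-1}\,dz_i\wedge d\bar z_i$.

\begin{thm}\label{thm:MA}
Let $(Y,\omega_0)$ be a compact K\"ahler manifold of dimension $n$, with a divisor $D$ as above. Let $\nu=e^{-g_D}dV$ be a probability measure, where $dV$ is a smooth positive volume form.
\begin{enumerate}
\item There is a bounded $\omega_0$-psh function $\varphi$ with $\sup\varphi=0$ and $(\omega_0+dd^c\varphi)^n=(\int\omega_0^n)\,\nu$ \cite{Kol98}.
\item The metric $\omega_0+dd^c\varphi$ is conic along $D$ \cite[Thm.~A]{GP16}.
\item The number $\sup|\varphi|$ is bounded only in terms of $n$ and an upper bound for the integrals $\int|\psi|^{n+1}d\nu$, where $\psi$ is $\omega_0$-psh with $\sup\psi=0$ \cite[Thm.~A]{GL21}. \qed
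\end{enumerate}
\end{thm}

\subsection{Polyvector fields}
Fix a rational $n$-form $\Omega\ne0$, and take $K_X=\dv\Omega$ on $X$ and on all of its models. Given $\theta$, set $q=n-p$ and define a rational section $\xi$ of $\bigwedge^qT_X$ by $\theta=\iota_\xi\Omega$.

\begin{lem}\label{lem:bounded}
Let $X$ be smooth, let $\omega$ be conic along $D$, and set $G=K_X+D-\dv_D\theta$. Then $|\xi|_\omega^2\,e^{g_G}$ is bounded. The same holds if $\omega$ is a smooth K\"ahler metric on $X$.
\end{lem}

\begin{proof}
Locally, $|\xi|^2_\omega\le C\sum_I|\xi_I|^2\prod_{i\in I}|z_i|^{-2d_i}$ and $\dv\xi_I=\dv\theta_{I^c}-K_X$. By \eqref{eq:min}, each divisor $\dv\xi_I-\sum_{i\in I}d_i\{z_i=0\}+G$ is effective.
\end{proof}

For a K\"ahler metric $\omega$, write $\Delta=\tr_\omega dd^c$. The eigenvalues of the mean curvature of $\bigwedge^qT_X$ are sums of $q$ eigenvalues of $\Ric\omega$. So at points where $\xi$ is regular and nonzero, the Bochner formula gives
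\begin{equation}\label{eq:bochner}
\Delta\log|\xi|_\omega^2\ge-\tr_\omega\rho\qquad\text{whenever $\Ric\omega\le\rho$ and $\rho\ge0$.}
\end{equation}

\section{Proof of Theorem \ref{thm:sigma}}

We first treat a perturbed situation.

\begin{prp}\label{prp:core}
Let $(X,D)$ be an snc pair with $\lfloor D\rfloor=0$, and let $\theta$ and $B$ be as in Theorem~\ref{thm:sigma}. Let $M$ and $A$ be ample. Assume that $K_X+D+M\equiv\Gamma\ge0$ and that $L=K_X+D-B+M+A$ is big. Then
\begin{enumerate}
\item $\vol(L)\ge A^n$, and
\item $\sigma_E(L)\le\ord_E\Gamma+\ord_E^{\log}\theta-\ord_EB$ for all $E$ over $X$.
\end{enumerate}
\end{prp}

The proof takes four steps.

\subsection{Step 1: Construction of metrics}
Set $G=K_X+D-B$. Choose a Green function $g_G$ and K\"ahler forms $\eta\in c_1(M)$ and $\alpha\in c_1(A)$. Then $\Theta=\Theta_G+\eta+\alpha$ represents $c_1(L)$. By the $dd^c$-lemma, there is a probability measure
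\[ \nu=e^{g_\Gamma-g_D}dV_X\qquad\text{with}\qquad\Ric\nu=\eta\ \text{ outside }\supp(\Gamma+D). \]
Its density lies in $L^r$ for some $r>1$.

Let $0<\eps<1$. Lemma~\ref{lem:fujita} provides a log resolution $\mu\colon Y\to X$ of $D$ and a decomposition $\mu^*L\equiv P+N$ such that, with $J=K_{Y/X}$,
\[ P^n\ge\tfrac12\vol(L)\qquad\text{and}\qquad n\,(N+2J)\cdot P^{n-1}<\eps P^n. \]
Take $g_N$ and $\omega_P$ from Lemma~\ref{lem:normal}. Let $\Sigma\subset Y$ be a reduced divisor containing the supports of $N$, $J$, $\mu^*D$, $\mu^*\Gamma$ and $\mu^*G$, and all zeros and poles of $\xi$. For small $\tau>0$, the divisor $T=N+2J+\tau\Sigma$ still satisfies
\begin{equation}\label{eq:T}
n\,T\cdot P^{n-1}<\eps P^n.
\end{equation}

Let $D_Y$ be the positive part of $\mu^*D-J$. It has snc support, and its coefficients are less than $1$ because $(X,D)$ is klt. The divisor $Z=\mu^*\Gamma+J-\mu^*D+D_Y$ is effective, and on $Y$ we can write $\nu=e^{g_Z-g_{D_Y}}dV_Y$. Define probability measures
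\[ \nu_k=c_k\,e^{g_Z^{(k)}-g_{D_Y}}dV_Y. \]
Then $c_k\to1$, and the densities converge to that of $\nu$ in $L^r(Y)$ for some $r>1$. Theorem~\ref{thm:MA} gives metrics
\[ \omega=\omega_P+dd^c\varphi,\qquad\omega^n=P^n\,\nu_k,\qquad\sup\varphi=0, \]
which depend on $k$ and are conic along $D_Y$.

We call a constant \emph{uniform} if it does not depend on $\eps$, $Y$ or $k$, provided that $k$ is large enough for the data chosen on $Y$. The letter $C$ denotes uniform constants.

\begin{clm}\label{clm:C0}
There is a uniform constant $C_0$ with the following property. Let $f$ be a smooth positive function on $Y$ with $\int f\,d\nu_k=1$ and $\int f^2d\nu_k\le9$. Then the solution of $(\omega_P+dd^c\psi)^n=P^nf\nu_k$ with $\sup\psi=0$ satisfies $\psi\ge-C_0$. In particular, $\varphi\ge-C_0$.
\end{clm}

\begin{proof}
Let $u$ be $\omega_P$-psh with $\sup u=0$. Then $u+g_N$ is $\mu^*\Theta$-psh, so it descends to a $\Theta$-psh function on $X$. Its supremum lies in $[-1,0]$. By H\"older's inequality on $X$,
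\[ \int|u|^{2n+2}d\nu\le\int|u+g_N|^{2n+2}d\nu\le C. \]
For fixed $Y$, the functions $u$ are bounded in every $L^s(Y)$. Hence for $k\gg0$, all of them satisfy $\int|u|^{2n+2}d\nu_k\le C+1$. Now apply the Cauchy--Schwarz inequality and Theorem~\ref{thm:MA}(3).
\end{proof}

\subsection{Step 2: A differential inequality}
On $Y\setminus\Sigma$, consider the smooth function
\[ v=\log|\xi|^2_\omega+g_G-g_N-\varphi+g_T-g_T^{(k)}. \]
Set $U_k=\{\min(g_T,g_Z)<1-k\}$. Outside $U_k$, we have $g_T^{(k)}=g_T$ and $\nu_k=c_k\nu$.

\begin{clm}\label{clm:v}
The function $v$ tends to $-\infty$ along $\Sigma$. For $k\gg0$, it satisfies
\begin{equation}\label{eq:lap}
\Delta v\ge\tr_\omega\alpha-n-w,\qquad\text{where $w\ge0$ and }\int w\,d\nu_k\le\eps.
\end{equation}
\end{clm}

\begin{proof}
On $Y$ we have $\dv_{D_Y}\theta\ge\mu^*(\dv_0\theta)\ge\mu^*(B-D)$. Along an exceptional divisor, the coefficient of $D_Y$ is at most that of $J$. It follows that
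\[ K_Y+D_Y-\dv_{D_Y}\theta\le\mu^*G+2J \]
along exceptional divisors. Along all other divisors, the two sides agree. By Lemma~\ref{lem:bounded}, $\log|\xi|^2_\omega+g_G+2g_J$ is bounded from above. Since $g_T-g_N-2g_J$ is a Green function of $\tau\Sigma$, the first assertion follows.

By \eqref{eq:trunc}, there is a constant $c>0$, independent of $k$, such that both $\Theta_T^{(k)}$ and $\Theta_Z^{(k)}$ are $\ge-c\,\mathbf 1_{U_k}\omega_P$. On $Y\setminus\Sigma$ we have
\begin{align*}
\Ric\omega&=\eta-\Theta_Z^{(k)}\le\eta+c\,\mathbf 1_{U_k}\omega_P,\\
dd^c\bigl(v-\log|\xi|_\omega^2\bigr)&=\eta+\alpha-\omega-\Theta_T^{(k)}.
\end{align*}
So \eqref{eq:bochner} gives the differential inequality, with $w=\tr_\omega\bigl(\Theta_T^{(k)}+c\,\mathbf 1_{U_k}\omega_P\bigr)\ge0$. We compute
\[ \int w\,d\nu_k=\frac n{P^n}\Bigl(T\cdot P^{n-1}+c\int_{U_k}\omega_P\wedge\omega^{n-1}\Bigr). \]
As $|\varphi|\le C_0$, the Chern--Levine--Nirenberg inequality bounds $\int(|g_T|+|g_Z|)\,\omega_P\wedge\omega^{n-1}$ independently of $k$. Hence the integral over $U_k$ is $O(1/k)$, and we conclude by \eqref{eq:T}.
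\end{proof}

Let $\chi$ be a smooth convex function that vanishes near $-\infty$ and has $0\le\chi'\le1$. Then $\chi(v)$ has compact support in $Y\setminus\Sigma$, and
\begin{equation}\label{eq:chi}
\Delta\chi(v)\ge\chi'(v)\,(\tr_\omega\alpha-n-w).
\end{equation}
Integrate against $\omega^n$ and let $\chi'$ increase to $1$. This gives $nA\cdot P^{n-1}\le(n+\eps)P^n$. Since $A\cdot P^{n-1}\ge(A^n)^{1/n}(P^n)^{1-1/n}$, we get $A^n\le(1+\eps)^n\vol(L)$. Letting $\eps\to0$ proves Proposition~\ref{prp:core}(1).

\subsection{Step 3: An upper bound outside a small set}
Put $\lambda(a)=\nu_k(\{v\ge a\})$.

\begin{clm}\label{clm:DG}
There is a uniform constant $a_1$ such that $\lambda(a_1)\le\eps$.
\end{clm}

\begin{proof}
We first find a uniform $a_0$ with $\lambda(a_0)<4^{-n}$. We have $|\xi|^2_\omega\le(\tr_\alpha\omega)^q|\xi|_\alpha^2$. So Lemma~\ref{lem:bounded} on $X$ gives
\[ v\le q\log\tr_\alpha\omega-g_N+C. \]
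Here $\int\tr_\alpha\omega\;\alpha^n=nP\cdot A^{n-1}\le nL\cdot A^{n-1}$. Also $\int|g_N|\,\alpha^n\le C$, because $g_N$ is $\Theta$-psh with supremum in $[-1,0]$. Thus $\{v\ge a\}$ has $\alpha^n$-measure at most $C/a$ for $a>0$. The fixed measure $\nu$ is absolutely continuous, and $\nu_k\to\nu$ in total variation. This yields $a_0$.

Now let $a\ge a_0$, write $\lambda=\lambda(a)$, and suppose that $\lambda>\eps$. Choose a smooth function $0\le h\le1$ that equals $1$ on the compact set $\{v\ge a\}$ and has $\int h\,d\nu_k\le2\lambda$. For a suitable constant $c'\in(0,1)$, the function $f=\lambda^{-1/2}h+c'$ satisfies the assumptions of Claim~\ref{clm:C0}. Let $\psi$ be the corresponding solution, and set $u=\psi-\varphi-C_0$. Then $-2C_0\le u\le0$, and $u$ is smooth on $Y\setminus\Sigma$. The inequality of arithmetic and geometric means gives $\Delta u\ge n(f^{1/n}-1)$. As $\lambda<4^{-n}$, we obtain
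\[ \Delta u\ge\tfrac n2\,\lambda^{-1/(2n)}\qquad\text{on }\{v\ge a\}. \]
Take $\chi$ as in \eqref{eq:chi}, vanishing on $(-\infty,a]$. Integration by parts yields
\begin{align*}
\tfrac n2\,\lambda^{-1/(2n)}\int\chi(v)\,d\nu_k&\le\int\chi(v)\,\Delta u\,d\nu_k=\int u\,\Delta\chi(v)\,d\nu_k\\
&\le2C_0\int_{\{v\ge a\}}(n+w)\,d\nu_k\le4nC_0\lambda.
\end{align*}
Letting $\chi(t)$ tend to $\max(t-a,0)$, we get $\int\max(v-a,0)\,d\nu_k\le8C_0\lambda^{1+1/(2n)}$. Hence
\[ \lambda\bigl(a+16C_0\lambda(a)^{1/(2n)}\bigr)\le\tfrac12\lambda(a). \]
Starting at $a_0$, iterate this until the measure is at most $\eps$. The total increase in $a$ is at most $16C_0\sum_{i\ge0}2^{-i/(2n)}$, which is uniform.
\end{proof}

\subsection{Step 4: Integrability along $E$}
Fix a model $X'\to X$ on which $E$ is a smooth divisor, a Green function $g_E$, and a number $0<b<1$. From now on, uniform constants may depend on these choices. Write $\sigma=\sigma_E(L)$.

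Since $P$ is ample, $\ord_EN\ge\sigma$. So the $\Theta$-psh function $g_N$, viewed on $X'$, has generic Lelong number at least $\sigma$ along $E$. This means that $g_N-\sigma g_E$ is $(\Theta-\sigma\Theta_E)$-psh. Its integral is uniformly bounded from above, because $g_N\le0$. Therefore
\[ g_N\le\sigma g_E+C. \]
Let $S=\{v<a_1\}\setminus U_k$. For $k\gg0$, Claim~\ref{clm:DG} gives $\nu(S)\ge1-2\eps$. On $S$ we have
\begin{equation}\label{eq:onS}
|\xi|^2_\omega\,e^{g_G-\sigma g_E}\le C\qquad\text{and}\qquad\nu\le C\omega^n.
\end{equation}

Add a small multiple of $dd^ce^{bg_E}$ to a K\"ahler form on $X'$. The result is a metric $\omega'$ with bounded potentials, conic along $(1-b)E$. Diagonalizing $\omega'$ with respect to $\omega$ shows that
\[ |\xi|^2_{\omega'}\,\omega^n\le\binom nq\,|\xi|^2_\omega\;\omega'^q\wedge\omega^p. \]
Combining this with \eqref{eq:onS}, and computing on a common model, we get
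\[ \int_S|\xi|^2_{\omega'}\,e^{g_G-\sigma g_E}\,d\nu\le C\,[\omega']^q\cdot P^p\le C\,[\omega']^q\cdot A_0^p, \]
where $A_0$ is a fixed ample divisor on $X$ with $A_0-L$ pseudoeffective. Neither the integrand nor the bound depends on $\eps$. Letting $\eps\to0$, we conclude by Fatou's lemma that
\begin{equation}\label{eq:finite}
\int_{X'}|\xi|^2_{\omega'}\,e^{g_G-\sigma g_E}\,d\nu<\infty.
\end{equation}

Near a general point of $E=\{z_1=0\}$, put $l=\ord_E^{\log}\Omega$. In the frame built from $z_1\partial_1,\partial_2,\dots,\partial_n$, the field $\xi$ has order $\ord_E^{\log}\theta-l$. Hence $|\xi|^2_{\omega'}$ is at least a positive multiple of $|z_1|^{2(b+\ord_E^{\log}\theta-l)}$. The measure $e^{g_G}\nu$ is comparable to $e^{g_\Gamma-g_B}|\Omega|^2$, whose density is comparable to $|z_1|^{2(\ord_E\Gamma-\ord_EB+l-1)}$. So \eqref{eq:finite} forces
\[ b+\ord_E^{\log}\theta+\ord_E\Gamma-\ord_EB-\sigma>0. \]
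Letting $b\to0$ completes the proof of Proposition~\ref{prp:core}. \qed

\subsection{End of proof of Theorem \ref{thm:sigma}}
Put $D'=B-\dv_0\theta$, and choose an ample divisor $A$ such that $A+D$ and $A+D'$ are ample. For $0<s<1$, set
\[ D_s=(1-s)D,\qquad M_s=M+s(A+D),\qquad Q_s=K-B+s(A+D'). \]
Then $\dv_{D_s}\theta=B-sD'$, and $K_X+D_s+M_s=K+sA$ is big. Given $E$, choose $0\le\Gamma\equiv K+sA$ with $\ord_E\Gamma\le\sigma_E(K)+s$.

Apply Proposition~\ref{prp:core}(1) to $D_s$, $M_s$ and $tA$. It shows that for each $t>0$, the number $\vol(Q_s+tA)$ is either zero or at least $t^nA^n$. This number is continuous in $t$ and positive for $t\gg0$, so it is positive for all $t>0$. Letting $s,t\to0$, we see that $K-B$ is pseudoeffective. For $t=s$, Proposition~\ref{prp:core}(2) gives
\[ \sigma_E\bigl(K-B+s(2A+D')\bigr)\le\sigma_E(K)+s+\ord_E^{\log}\theta-\ord_E(B-sD'). \]
Now let $s\to0$. \qed

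\part{PROOF AND SHARPNESS OF MAIN RESULT}\label{part:III}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Step 1: A volume estimate on snc pairs}
We will use Theorem~\ref{thm:BS} in the following quantitative form.

\begin{lem}\label{lem:binom}
Let $\Sigma$ be a reduced snc divisor on a smooth variety $Y$ of dimension $n$, and let $\theta\ne0$ be a rational $p$-form, $1\le p\le n$. Let $P$ and $R$ be nef, and let $B'$ be a divisor with $B'\le P$ and $B'\le\dv_\Sigma\theta$. Then
\[ \vol(B'+R)\le\sum_{j=0}^p\binom njP^j\cdot R^{n-j}. \]
\end{lem}

\begin{proof}
We use induction on $n$. For $n=p$, the right-hand side is $(P+R)^n$, and the assertion is clear. Let $n>p$. Then $\vol(B')=0$ by Theorem~\ref{thm:BS}.

By continuity, we may assume that $kR$ is very ample for some integer $k>0$. Let $V\in|kR|$ be general. The map $\cO_Y(\dv_\Sigma\theta)\to\Omega_Y^p(\log\Sigma)$ induces a nonzero map to $\Omega^p_V(\log\Sigma|_V)$. Hence $B'|_V\le\dv_{\Sigma|_V}(\theta|_V)$, and the induction hypothesis applies on $V$. On the big cone, the derivative of the volume in the direction of $V$ is $n$ times the restricted volume \cite[Cor.~C]{BFJ09}. The restricted volume is at most the volume of the restriction. Therefore
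\begin{align*}
\vol(B'+R)&\le\frac nk\int_0^1\vol\bigl((B'+tR)|_V\bigr)\,dt\\
&\le n\sum_{j=0}^p\binom{n-1}jP^j\cdot R^{n-j}\int_0^1t^{n-1-j}\,dt.
\end{align*}
It remains to note that $\frac n{n-j}\binom{n-1}j=\binom nj$.
\end{proof}

\subsection{Step 2: Choice of nef divisors}
In the setting of Theorem~\ref{thm:main}, put
\[ K=K_{\wt X}+\wt D+\pi^*(M+H),\qquad Q=K-\dv_{\wt D}\theta,\qquad W=K_X+D+M+H. \]
Then
\begin{equation}\label{eq:W}
B+\pi_*Q=W.
\end{equation}
Apply Theorem~\ref{thm:sigma} to $(\wt X,\wt D)$, first with $\pi^*M$ and then with $\pi^*(M+H)$. We find that $Q-\pi^*H$ and $Q$ are pseudoeffective, and that
\begin{equation}\label{eq:key}
\ord_EK-\sigma_E(K)\le\ord_E^{\log}\theta+\ord_EQ-\sigma_E(Q)\qquad\text{for all $E$ over $X$.}
\end{equation}

Fix $\eps>0$ and an effective ample divisor $A$ on $X$. The right-hand side of \eqref{eq:main} is nonnegative, so we may assume that $H^0(X,m(B+\eps A))\neq0$ for some $m$. Let $P=P_m(B+\eps A)$, represented by a divisor whose pushforward to $X$ is at most $B+\eps A$. Let $F$ and $R$ be given by Lemma~\ref{lem:above} for $Q$. Choose a model $\mu\colon Y\to\wt X$ that carries both $P$ and $R$. After blowing up, we may assume that a reduced snc divisor $\Sigma\subset Y$ contains the supports of $R$, of $\mu^*K$, and of the divisor of $\theta$ on $Y$.

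\begin{clm}\label{clm:RH}
We have $P^j\cdot R^{n-j}\ge P^j\cdot H^{n-j}$ for all $j$.
\end{clm}

\begin{proof}
As $H$ is nef, $\sigma_E(Q)\le\sigma_E(Q-H)$. So by the choice of $R$,
\[ R-H\ge\mu^*(Q-H)-\sum_{E\subset Y}\sigma_E(Q-H)\,E. \]
Thus $R-H$ is pseudoeffective. The claim follows because $P$, $R$ and $H$ are nef.
\end{proof}

\begin{clm}\label{clm:incl}
We have $H^0(\wt X,kK)\subset H^0\bigl(Y,k(\dv_\Sigma\theta+R)\bigr)$ for all $k>0$.
\end{clm}

\begin{proof}
Let $f\ne0$ belong to the left-hand side. For a component $E$ of $\Sigma$, \eqref{eq:key} and the choice of $R$ give
\[ -\tfrac1k\ord_Ef\le\ord_EK-\sigma_E(K)\le\ord_E^{\log}\theta+\ord_ER. \]
Along any other prime divisor of $Y$, the function $f$ is regular and $\dv_\Sigma\theta+R$ has coefficient zero.
\end{proof}

\subsection{Step 3: Counting sections}
By \eqref{eq:W}, both $H^0(\wt X,kK)$ and $H^0(Y,k(P+R))$ are subspaces of $H^0(X,k(W+\eps F'))$, where $F'=A+\pi_*F$ does not depend on $\eps$. By Claim~\ref{clm:incl}, their intersection lies in $H^0(Y,k(B'+R))$, where $B'=\min(P,\dv_\Sigma\theta)$. Comparing dimensions as $k\to\infty$, we get
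\[ \vol(K)+(P+R)^n\le\vol(B'+R)+\vol(W+\eps F'). \]
Now Claim~\ref{clm:RH} and Lemma~\ref{lem:binom} give
\[ \sum_{j>p}\binom njP^j\cdot H^{n-j}\le\sum_{j>p}\binom njP^j\cdot R^{n-j}\le\vol(W+\eps F')-\vol(K). \]
No term on the left decreases when $m$ is replaced by a multiple. So we may take the supremum over $m$ in all terms at once. Finally, let $\eps\to0$ and use Lemma~\ref{lem:cont}. This proves \eqref{eq:main}. \qed

\section{Sharpness of Theorem \ref{thm:main}}\label{sec:sharp}

For $p=2$ and $n=3$, the following construction includes the counterexample in \cite[Sec.~11]{Gra15}.

\begin{exm}\label{exm:cone}
Fix $0<p<n$ and put $q=n-p$. Let $V$ be a smooth $p$-fold with $K_V$ ample. Choose $r$ such that $L=rK_V$ defines a projectively normal embedding, and set $a=1/r$ and $d=L^p$. Let $X$ be the cone over $V$ with vertex $\PP^{q-1}$, let $A$ be its hyperplane class, and let $D=0$.

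Blowing up the vertex gives the bundle $f\colon\wt X=\PP_V(\cO_V(L)\oplus\cO_V^{\oplus q})\to V$. Its exceptional divisor is $E\cong V\times\PP^{q-1}$. With $h=\pi^*A$, we have
\[ E\sim h-f^*L,\qquad K_{\wt X}+E\sim_\Q af^*L-qh,\qquad K_X\sim_\Q(a-q)A. \]
Since $h^q\cdot E=0$, the number $(f^*L)^j\cdot h^{n-j}$ equals $d$ for $j\le p$. It vanishes for $j>p$.

Let $\theta$ be the pullback of a nonzero rational $p$-form on $V$. Then $B\sim_\Q aA$ is ample. Take $M=qA$ and $H=tA$, with $t\ge0$. The divisor $K_{\wt X}+E+\pi^*M\sim_\Q af^*L$ is nef, and the right-hand side of \eqref{eq:main} is
\[ d\,(a+t)^n-(af^*L+th)^n=d\sum_{j>p}\binom nja^jt^{n-j}. \]
This is exactly the left-hand side, for every $t\geq 0$.

Now take $M=sA$ with $0\le s<q$, and $H=0$. The right-hand side is at most $d\max(a+s-q,0)^n$, which is less than $\vol(B)=da^n$. So in this family, the inequality fails as soon as the pseudoeffectivity condition does.
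\end{exm}

\part{COROLLARIES}\label{part:IV}

\section{Bounds by local volumes}

We call $(X,D)$ \emph{log canonical in codimension $c$} if it is log canonical outside a closed subset of codimension greater than $c$. Every pair is log canonical in codimension one. The sheaves
\[ \mathscr Q_m=\cO_X\bigl(\lfloor m(K_X+D)\rfloor\bigr)\big/\pi_*\cO_{\wt X}\bigl(\lfloor m(K_{\wt X}+\wt D)\rfloor\bigr) \]
vanish on the log canonical locus.

\begin{dfn}[Local volume]\label{dfn:locvol}
If $(X,D)$ has dimension $n$ and is log canonical outside a finite set, we put
\[ \vol(X,D;x)=\limsup_m\ n!\,m^{-n}\dim_\C\mathscr Q_{m,x}. \]
\end{dfn}

For an isolated singularity and $D=0$, this is Fulger's volume \cite{Ful13}. On surfaces it is Wahl's characteristic number \cite{Wah90}.

\begin{cor}[Local bound]\label{cor:local}
Let $(X,D)$ be a projective pair of dimension $n$ that is log canonical in codimension $p$, where $0<p<n$. Let $B=\dv_D\theta$ for a rational $p$-form $\theta\ne0$. Let $H$ be very ample, and let $V$ be the intersection of $n-p-1$ very general members of $|H|$. Then
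\[ \langle B^{p+1}\rangle\cdot H^{n-p-1}\le\vol(B|_V)\le\sum_{x\in V}\vol(V,D|_V;x). \]
\end{cor}

\begin{proof}
For all $m$ and all rational $\eps>0$, the preimage $V'$ of $V$ on the model carrying $P=P_m(B+\eps H)$ is a model of $V$. The nef divisor $P|_{V'}$ pushes forward to a divisor that is at most $(B+\eps H)|_V$. Hence $P^{p+1}\cdot H^{n-p-1}\le\vol((B+\eps H)|_V)$. Lemma~\ref{lem:cont} gives the first inequality.

By Bertini's theorem, $V$ is normal and $(V,D|_V)$ is log canonical outside a finite set. Also $\theta|_V\neq0$, and $B|_V\le\dv_{D|_V}(\theta|_V)$ by \eqref{eq:min}. So for the second inequality we may assume that $V=X$. Let $M$ be a sufficiently ample Cartier divisor. Then
\[ h^0\bigl(X,m(K_X+D+M)\bigr)-h^0\bigl(\wt X,m(K_{\wt X}+\wt D+\pi^*M)\bigr)\le\sum_x\dim\mathscr Q_{m,x}. \]
Now apply Theorem~\ref{thm:main} with $H=0$.
\end{proof}

\begin{cor}[Singularities of high codimension do not matter]\label{cor:codim}
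In the setting of Corollary~\ref{cor:local}, assume that $(X,D)$ is log canonical in codimension $p+1$. Then $\kappa(B)\le\nd(B)\le p$, and $\vol(B+\eps H)=O(\eps^{n-p})$ as $\eps\searrow0$.
\end{cor}

\begin{proof}
Corollary~\ref{cor:local} gives $\vol(B|_V)=0$. So, in the notation of its proof, $(P-\eps H)|_{V'}$ is not big. Put $s_j=P^j\cdot H^{n-j}$. Siu's bigness criterion \cite[Thm.~2.2.15]{Laz04} shows that $s_{p+1}\le(p+1)\eps s_p$. The Khovanskii--Teissier inequalities then give $s_j\le((p+1)\eps)^{j-p}s_p$ for all $j>p$. Finally, $s_p$ is bounded independently of $m$ and of $\eps\le1$. Taking the supremum over $m$ proves both assertions.
\end{proof}

\begin{rem}
Both corollaries are optimal. In Example~\ref{exm:cone}, the singular locus has codimension $p+1$ and $B$ is ample. If $q=1$, the stalk of $\mathscr Q_m$ at the vertex is $\bigoplus_{k\ge1}H^0(V,mK_V-kL)$. So the local volume there is $da^n=\vol(B)$.
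\end{rem}

\begin{thebibliography}{LMPQZ26}

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bog79]{Bog79} F.~Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. 13 (1979).

\bibitem[Bou02]{Bou02} S.~Boucksom, \emph{C\^ones positifs des vari\'et\'es complexes compactes}, thesis, Grenoble, 2002.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BFJ09]{BFJ09} S.~Boucksom, C.~Favre, M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem[CP19]{CP19} F.~Campana, M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

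\bibitem[EV92]{EV92} H.~Esnault, E.~Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[Ful13]{Ful13} M.~Fulger, \emph{Local volumes of Cartier divisors over normal algebraic varieties}, Ann. Inst. Fourier 63 (2013).

\bibitem[FKL16]{FKL16} M.~Fulger, J.~Koll\'ar, B.~Lehmann, \emph{Volume and Hilbert function of $\R$-divisors}, Michigan Math. J. 65 (2016).

\bibitem[Gra15]{Gra15} P.~Graf, \emph{Bogomolov--Sommese vanishing on log canonical pairs}, J. Reine Angew. Math. 702 (2015); arXiv:1210.0421.

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~Kov\'acs, T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).

\bibitem[GL21]{GL21} V.~Guedj, C.~H.~Lu, \emph{Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds}, arXiv:2106.04273.

\bibitem[GT24]{GT24} V.~Guedj, T.~D.~T\^o, \emph{K\"ahler families of Green's functions}, arXiv:2405.17232.

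\bibitem[GZ17]{GZ17} V.~Guedj, A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS, 2017.

\bibitem[Gue16]{Gue16} H.~Guenancia, \emph{Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. 3 (2016).

\bibitem[GP16]{GP16} H.~Guenancia, M.~P\u aun, \emph{Conic singularities metrics with prescribed Ricci curvature: general cone angles along normal crossing divisors}, J. Differential Geom. 103 (2016).

\bibitem[GPS22]{GPS22} B.~Guo, D.~H.~Phong, J.~Sturm, \emph{Green's functions and complex Monge--Amp\`ere equations}, arXiv:2202.04715.

\bibitem[JK11]{JK11} K.~Jabbusch, S.~Kebekus, \emph{Families over special base manifolds and a conjecture of Campana}, Math. Z. 269 (2011).

\bibitem[KS21]{KS21} S.~Kebekus, C.~Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. 34 (2021).

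\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Ko{\l}98]{Kol98} S.~Ko{\l}odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LMPQZ26]{LMPQZ26} Z.~Li, X.~Meng, K.~Pang, C.~Qing, X.~Zhou, \emph{A logarithmic Bogomolov--Sommese vanishing theorem on compact K\"ahler manifolds}, arXiv:2609.01965.

\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[Tru26a]{Tru26a} A.~Trusiani, \emph{A solution to the Yau--Tian--Donaldson Conjecture through Special Fujita Approximations}, arXiv:2605.30063.

\bibitem[Tru26b]{Tru26b} A.~Trusiani, \emph{On the transcendental Yau--Tian--Donaldson Conjecture}, arXiv:2609.31089.

\bibitem[Wah90]{Wah90} J.~Wahl, \emph{A characteristic number for links of surface singularities}, J. Amer. Math. Soc. 3 (1990).

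\end{thebibliography}

\end{document}
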